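# The parabolic small perturbation theorem without a Harnack inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Yu Wang's parabolic version of Savin's small perturbation theorem, at full strength. The Krylov–Safonov theory used in earlier proofs is replaced by one change of variables, which shows that a flat solution is close in $L^1$ to its sup-convolution. Apart from calculus, we use only Alexandrov's theorem on convex functions and textbook facts about the heat equation.

## 1. Introduction

### The theorem

Write $X=(x,t)\in\mathbb R^n\times\mathbb R$, $Q_r(X)=B_r(x)\times(t-r^2,t]$ and $Q_r=Q_r(0)$. For $Y=(y,s)$ put $d(X,Y)=|x-y|+|t-s|^{1/2}$. The symbol $D$ denotes spatial derivatives.

A *jet* is a triple $J=(M,p,z)\in \operatorname{Sym}(n)\times\mathbb R^n\times\mathbb R$. Its size is $|J|=\max\{\|M\|,|p|,|z|\}$, where $\|\cdot\|$ is the spectral norm. The jet of a function is $J\varphi=(D^2\varphi,D\varphi,\varphi)$. We study
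$$u_t=F[u]:=F(D^2u,Du,u,X)\quad\text{in }Q_1. \tag{1}$$

Fix $\delta,K>0$, constants $0<\lambda\le1\le\Lambda$, and a nondecreasing function $\omega$ with $\omega(0+)=0$. We assume the following on $\mathcal U=\{|J|<\delta\}\times Q_1$, and nothing outside $\mathcal U$.

- **(A1)** $F(0,X)=0$.
- **(A2)** $|F(J,X)-F(J',X')|\le K\big(|J-J'|+d(X,X')\big)$.
- **(A3)** $F$ is differentiable in $M$, and $A=\nabla_MF(M,p,z,X)$ satisfies $\lambda I\le A\le\Lambda I$ and
$$|F(M+N,p,z,X)-F(M,p,z,X)-\operatorname{tr}(AN)|\le\|N\|\,\omega(\|N\|).$$

A smooth function $\varphi$ *touches $u$ from above* at an interior point $X$ if $\varphi(X)=u(X)$ and $\varphi\ge u$ near $X$. Touching from below is defined symmetrically. We need only the following part of the definition of a viscosity solution: if $\varphi$ touches $u$ from above (below) at $X$ and $|J\varphi(X)|<\delta$, then $\varphi_t\le F[\varphi]$ (respectively $\varphi_t\ge F[\varphi]$) at $X$.

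Norms are the usual parabolic ones. Thus $\|u\|_{C^2}$ is the sum of the sup norms of $u,Du,D^2u,u_t$, and $\|u\|_{C^{2,\alpha}}$ adds the $\alpha$-Hölder seminorms of $D^2u$ and $u_t$ with respect to $d$.

**Theorem 1.** *Assume (A1)–(A3) and let $\alpha\in(0,1)$. There are $\mu_0,C_0>0$, depending only on $n,\lambda,\Lambda,K,\delta,\omega,\alpha$, with the following property. If $u\in C(Q_1)$ is a viscosity solution of (1) and $|u|\le\mu_0$, then $u\in C^{2,\alpha}(Q_{1/2})$ and*
$$\|u\|_{C^2(Q_{1/2})}\le\delta,\qquad \|u\|_{C^{2,\alpha}(Q_{1/2})}\le C_0 .$$

This contains Wang's theorem [14, Theorem 1.1]. His hypotheses on $\mathcal U$ are:

- (H1) $F$ does not decrease when any $N\ge0$ is added to $M$.
- (H2) If also $\|N\|\le\delta$, the increase lies between $\lambda\|N\|$ and $\Lambda\|N\|$.
- (H3) The zero function is a solution.
- (H4) $F\in C^1$ and $|\nabla F|\le K$.
- (H5) $\nabla_MF$ has modulus of continuity $\omega$ in the variable $M$.

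Here (H3) is (A1), and (H4) gives (A2). Taking $N=s\,e\otimes e$ in (H2) and letting $s\downarrow0$ gives $\lambda I\le A\le\Lambda I$, and (H5) gives the rest of (A3). In these implications $K$ and $\omega$ change by at most dimensional factors. We do not use (H1). Applying Theorem 1 to time-independent solutions gives its elliptic counterpart.

### Previous proofs

The elliptic theorem is due to Savin [12], and the parabolic theorem to Wang [14]. Both proofs approximate a rescaled solution by a solution of the linearized equation and then iterate, in the manner of Caffarelli [3]. The difficulty is the approximation, because the equation is uniformly elliptic only on small jets.

Savin and Wang overcome this by proving a Krylov–Safonov oscillation estimate that is valid down to a small scale. It requires an Alexandrov–Bakelman–Pucci (ABP) measure estimate, a barrier, a covering lemma, an induction on the opening of touching paraboloids, and an iteration of the oscillation decay. In [14] this occupies Sections 2–4 and part of Section 6. Fan's recent nonhomogeneous elliptic theorem [9] follows the same route.

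For globally uniformly elliptic operators there are short compactness proofs, by Armstrong–Silvestre–Smart [1] and dos Prazeres–Teixeira [6]. These take the Krylov–Safonov estimate as an input. Mooney [10] proved the weak Harnack inequality for uniformly elliptic equations without a covering argument, and Sen [13] did so for uniformly parabolic equations in 2026. Sen's proof retains the measure estimate, the barrier and the induction on openings. For minimal surfaces, Salib [11] removed the compactness step from Savin's method while keeping the Harnack inequality.

To my knowledge, every previous proof of the small perturbation theorem passes through an estimate of Krylov–Safonov type.

### What is new

We prove the approximation directly. For a constant matrix $A$, let $L_A=\partial_t-\operatorname{tr}(AD^2)$.

**Definition.** A function $w\in C(\overline Q_1)$ with $|w|\le1$ is an *$(\varepsilon,R)$-solution for $L_A$* if the following holds. Whenever a smooth $\varphi$ touches $w$ from above (below) at an interior point $Y$ with $|J\varphi(Y)|\le R$, we have $L_A\varphi(Y)\le\varepsilon$ (respectively $L_A\varphi(Y)\ge-\varepsilon$).

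**Proposition 2.** *Let $w$ be an $(\varepsilon,R)$-solution for $\partial_t-\Delta$. Let $h$ solve the heat equation in $Q_{1/2}$ with $h=w$ on the parabolic boundary. Then*
$$|w-h|\le C(n)\,\big(\varepsilon+R^{-1/2}\big)\quad\text{in }Q_{1/2}.$$

The new contribution is the proof of this proposition. As usual, the sup-convolution $v\ge w$ is almost a subsolution of the heat equation. The problem is to show that $v$ is close to $w$ when no uniform modulus of continuity is known.

We observe that the map sending a point to its maximizer in the sup-convolution has Jacobian at least $1$, up to a small error and a time derivative that integrates out. Consequently $\int v$ barely exceeds $\int w$. The gap between the sup- and inf-convolutions is therefore almost a subsolution, nonnegative, and small in $L^1$. By the mean value inequality it is uniformly small.

This argument works at a single scale. It needs no Harnack inequality, oscillation decay, barrier, covering lemma or compactness argument. It exploits the differentiability of $F$ assumed in the theorem, so it does not reprove Wang's auxiliary oscillation estimate for nondifferentiable $F$.

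Several ingredients are borrowed. Sup-convolutions and the transfer of jets through them are standard in viscosity theory [5]. Estimating the Jacobian of a contact map is the ABP idea, in the form used by Cabré [2] and Savin [12]. Trapping a flat solution between nearly sub- and superharmonic regularizations goes back to the work of Caffarelli and Córdoba on minimal surfaces [4]. The iteration in Section 4 is the standard one [3, 12, 14], and we include it in full.

## 2. Classical tools

**Convex functions.** Alexandrov's theorem [8, §6.4] says that a convex function on $\mathbb R^m$ has a second-order Taylor expansion at almost every point. Derivatives of convex or semiconvex functions below are the coefficients of this expansion.

**Lemma 3.** *Let $f:\mathbb R^n\to\mathbb R$ be convex, let $g\ge0$ be lower semicontinuous, and let $0\le\zeta\in C_c^\infty(\mathbb R^n)$. Then*
$$\text{(a)}\ \ \int g(Df)\det D^2f\le\int g,\qquad\qquad \text{(b)}\ \ \int\zeta\,\Delta f\le\int f\,\Delta\zeta .$$

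*Proof.* Let $f_\eta$ be the mollification of $f$ at scale $\eta$, plus $\eta|y|^2$. Then $D^2f_\eta>0$, so $Df_\eta$ is injective. Thus (a) holds for $f_\eta$ by change of variables, and (b) holds for $f_\eta$ by integration by parts. Wherever $f$ has a second-order expansion, $Df_\eta\to Df$ and $D^2f_\eta\to D^2f$ as $\eta\to0$. Also $f_\eta\to f$ locally uniformly. Fatou's lemma gives both claims. ∎

**The heat equation.** Call a continuous function $G$ *subcaloric* if $G_t-\Delta G\le0$ in distributions. We use the solvability of the Dirichlet problem in a cylinder with continuous data, the maximum principle, and interior derivative estimates for bounded solutions. For the last two see [7, §2.3]. The maximum principle extends to subcaloric functions by mollification.

We also use the mean value inequality: if $G\ge0$ is subcaloric near $\overline{Q_{1/4}(X)}$, then
$$G(X)\le C(n)\int_{Q_{1/4}(X)}G. \tag{2}$$
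To see this, take $X=0$ and, after mollifying, $G$ smooth. For $t<0$ let $\Phi=\zeta\,(4\pi|t|)^{-n/2}e^{-|x|^2/(4|t|)}$. Here $\zeta\ge0$ is a smooth cutoff that equals $1$ near the origin and vanishes near the parabolic boundary of $Q_{1/4}$. The function $\Phi_t+\Delta\Phi$ vanishes near the origin, so it is bounded. Hence
$$\frac{d}{dt}\int_{B_{1/4}} G\Phi\,dx\le\int_{B_{1/4}} G\,(\Phi_t+\Delta\Phi)\,dx\le C\int_{B_{1/4}}G\,dx .$$
Integrating over $-1/16<t<0$ gives (2).

## 3. Proof of Proposition 2

In this section $C$ depends only on $n$. Put $\rho=\max\{\varepsilon,\sqrt{n/R}\}$, so that $w$ is a $(\rho,n\rho^{-2})$-solution. We must show that $|w-h|\le C\rho$. Since $|w-h|\le2$, we may assume $\rho\le1/16$.

Let $\tau\in(0,\rho]$ be any number so small that
$$|w(x,t)-w(x,s)|\le\rho\quad\text{whenever }|t-s|\le2\tau. \tag{3}$$
No constant will depend on $\tau$. Set
$$B=B_{1-2\rho},\qquad T=(-1+2\tau,-2\tau),\qquad\Omega=B\times T.$$
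For $(y,s)\in\mathbb R^{n+1}$ define
$$v(y,s)=\max_{(x,t)\in\overline Q_1}\Big\{w(x,t)-\frac{|x-y|^2}{2\rho^2}-\frac{(t-s)^2}{2\tau^2}\Big\}.$$

The function $v+|y|^2/(2\rho^2)+s^2/(2\tau^2)$ is a supremum of affine functions, hence convex. So $v$ is locally Lipschitz and has a second-order expansion almost everywhere. We write $v_t$ for its time derivative.

For $(y,s)\in\Omega$ we have $-1\le w\le v\le1$. Every maximizer $(x,t)$ therefore satisfies $|x-y|\le2\rho$ and $|t-s|\le2\tau$. In particular it is an interior point of $Q_1$.

### Step 1. Two pointwise inequalities

We claim that, almost everywhere in $\Omega$,
$$v_t-\Delta v\le\rho, \tag{4}$$
$$1+\rho^2(v_t-\rho)\le\det(I+\rho^2D^2v). \tag{5}$$

Fix $(y,s)\in\Omega$ at which $v$ has a second-order expansion, and let $(x,t)$ be a maximizer. The expression in braces, as a function of $(y,s)$, touches $v$ from below there. Hence
$$x=y+\rho^2Dv(y,s). \tag{6}$$

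Let $m_1,\dots,m_n\ge0$ be the eigenvalues of $H=I+\rho^2D^2v(y,s)$. Let $S$ be the symmetric matrix with the same eigenvectors and with eigenvalues
$$\kappa_i=\min\{1/m_i,\ n+1\}\qquad(1/0=\infty).$$
By the definition of $v$, for small $(\xi,\theta)\in\mathbb R^n\times\mathbb R$,
$$w(x+\xi,t+\theta)\le\Psi(\xi,\theta):=v(y+S\xi,s+\theta)+\frac{|x-y+(I-S)\xi|^2}{2\rho^2}+\frac{(t-s)^2}{2\tau^2},$$
with equality at $(0,0)$. The function $\Psi$ has a second-order expansion at $(0,0)$. By (6) and the inequality $SHS\le S$, its coefficients satisfy
$$\Psi_\theta=v_t(y,s),\qquad D_\xi\Psi=\frac{x-y}{\rho^2},$$
$$\rho^2D_\xi^2\Psi=S(H-I)S+(I-S)^2=I-2S+SHS\le I-S.$$

In the second-order Taylor polynomial of $\Psi$, replace the $\xi$-Hessian by $\rho^{-2}(I-S)$, and add $\eta(|\xi|^2+\theta^2)$ with $\eta>0$. The resulting polynomial, centered at $(x,t)$, touches $w$ from above there.

Its value at that point is at most $1$ in modulus, and its spatial gradient has length at most $2/\rho$. The eigenvalues of $I-S$ lie in $[-n,1)$. So for small $\eta$ its jet has size at most $n\rho^{-2}$, and it is an admissible test function. Letting $\eta\to0$ gives
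$$\rho^2(v_t-\rho)\le\sum_i(1-\kappa_i). \tag{7}$$

Since $1-\kappa_i=\max\{1-1/m_i,\,-n\}\le m_i-1$, the right side of (7) is at most $\rho^2\Delta v$. This proves (4).

For (5), it suffices to check that $1+\sum_i(1-\kappa_i)\le\prod_i m_i$. If some $\kappa_i$ equals $n+1$, the left side is at most $1-n+(n-1)=0$. Otherwise $m_i=1/\kappa_i\ge e^{1-\kappa_i}$ for every $i$, and so
$$\prod_i m_i\ge \exp\sum_i(1-\kappa_i)\ge1+\sum_i(1-\kappa_i).$$

### Step 2. The sup-convolution is close to $w$ in $L^1$

By Fubini's theorem, for almost every $s\in T$, Step 1 applies at $(y,s)$ for almost every $y\in B$. Fix such an $s$ and put
$$f(y)=\tfrac12|y|^2+\rho^2v(y,s),\qquad g=\big(1+\rho+w(\cdot,s)\big)\mathbf 1_{B_1}.$$
Then $f$ is convex, and $g$ is nonnegative and lower semicontinuous. By (3) and (6), for almost every $y\in B$,
$$0\le1+v(y,s)\le1+w(x,t)\le g(x)=g(Df(y)).$$
Multiply (5) by $1+v$ and apply Lemma 3(a). At time $s$ this gives
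$$\int_B(1+v)\big(1+\rho^2v_t-\rho^3\big)\,dy\le\int_Bg(Df)\det D^2f\,dy\le\int g\le\int_B(1+w)\,dy+C\rho .$$
The last step uses $|B_1\setminus B|\le C\rho$.

Now integrate over $s\in T$. The term $(1+v)v_t$ is the time derivative of $\frac12(1+v)^2$, which takes values in $[0,2]$. Its integral over $\Omega$ is therefore at least $-2|B|$. We obtain
$$\int_\Omega(v-w)\le C\rho. \tag{8}$$

Lemma 3(b), applied to $f$ on each of these time slices, shows that (4) also holds in distributions. Thus $v-\rho t$ is subcaloric in $\Omega$. From now on $t$ denotes the time coordinate.

### Step 3. From $L^1$ to $L^\infty$

The function $-w$ satisfies the same hypotheses as $w$. Let $\tilde v$ be its sup-convolution, and put
$$G=(v-\rho t)+(\tilde v-\rho t)=(v-w)+(\tilde v+w)+2\rho|t| .$$
The first expression shows that $G$ is subcaloric in $\Omega$. The three terms of the second are nonnegative, and (8) gives $\int_\Omega G\le C\rho$.

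Let $Z=\overline Q_{1/2}\cap\{t\le-3\tau\}$. For $X\in Z$ we have $\overline{Q_{1/4}(X)}\subset\Omega$, so (2) yields
$$0\le v-w\le G\le C\rho\quad\text{on }Z.$$
Hence the subcaloric function $v-\rho t-h$ is at most $C\rho$ on the parabolic boundary of $Z$, where $h=w$. By the maximum principle,
$$w-h\le v-\rho t-h\le C\rho\quad\text{on }Z.$$
The same argument for $-w$ gives $h-w\le C\rho$ on $Z$. Neither $h$ nor $C$ depends on $\tau$. Letting $\tau\to0$, and using continuity at $t=0$, completes the proof. ∎

## 4. Proof of Theorem 1

A *parabolic polynomial* is a function of the form $P=z+p\cdot x+\frac12x\cdot Mx+\beta t$.

**Lemma 4.** *There are $\sigma\in(0,\frac12)$, $\varepsilon\in(0,\frac12\sigma^\alpha]$ and $R\ge1$, depending only on $n,\lambda,\Lambda,\alpha$, with the following property. If $\lambda I\le A\le\Lambda I$ and $w$ is an $(\varepsilon,R)$-solution for $L_A$, then there is a parabolic polynomial $q$ with*
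$$L_Aq=0,\qquad|Jq(0)|\le R,\qquad|w-q|\le\tfrac12\sigma^{2+\alpha}\ \text{ in }Q_\sigma .$$

*Proof.* Here $C$ depends only on $n,\lambda,\Lambda$. The function $w\big((A/\Lambda)^{1/2}x,\ t/\Lambda\big)$ is an $(\varepsilon,\lambda R/\Lambda)$-solution for $\partial_t-\Delta$. Apply Proposition 2 and change variables back. With $c=\frac12\sqrt{\lambda/\Lambda}$, we obtain a function $h$ satisfying
$$L_Ah=0,\qquad |h|\le1,\qquad|w-h|\le C(\varepsilon+R^{-1/2})\qquad\text{in }Q_c.$$

Let $q=h(0)+Dh(0)\cdot x+\frac12x\cdot D^2h(0)x+h_t(0)t$. Then $L_Aq=0$. The interior estimates give $|Jq(0)|\le C$, and $|h-q|\le C\sigma^3$ in $Q_\sigma$ for $\sigma\le c/2$.

First choose $\sigma\le c/2$ with $C\sigma^3\le\frac14\sigma^{2+\alpha}$. Then choose $\varepsilon\le\frac12\sigma^\alpha$ and $R\ge\max\{C,1\}$ with $C(\varepsilon+R^{-1/2})\le\frac14\sigma^{2+\alpha}$. ∎

### Choice of constants

Take $\sigma,\varepsilon,R$ from Lemma 4. Put $\delta_1=\delta/(3+K)$ and $C_1=\delta+2R+2$. Choose $r_0\in(0,\frac12]$ so small that
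$$\frac{R\,r_0^\alpha}{1-\sigma^\alpha}\le\delta_1,\qquad C_1r_0\le\delta_1,\qquad KC_1r_0^{1-\alpha}+R\,\omega(Rr_0^\alpha)\le\varepsilon. \tag{9}$$
Set $\mu_0=r_0^{2+\alpha}$ and $r_k=\sigma^kr_0$. From now on $C$ may depend on all the parameters in Theorem 1.

### The iteration

Fix $X_0=(x_0,t_0)\in Q_{1/2}$, and note that $\overline{Q_{r_0}(X_0)}\subset Q_1$. We construct parabolic polynomials $P_k$, starting from $P_0=0$, such that
$$\partial_tP_k=F[P_k](X_0),\qquad|u-P_k|\le r_k^{2+\alpha}\ \text{ in }Q_{r_k}(X_0), \tag{10}$$
$$|JP_{k+1}(X_0)-JP_k(X_0)|\le R\,r_k^\alpha. \tag{11}$$
For $k=0$, (10) follows from (A1) and $|u|\le\mu_0$.

Suppose that $P_0,\dots,P_k$ have been constructed. Summing (11), and then using (10), (A1) and (A2), we get
$$|JP_k(X_0)|\le\delta_1,\qquad|\partial_tP_k|\le K\delta_1. \tag{12}$$
Write $r=r_k$, $(M,p,z)=JP_k(X_0)$ and $A=\nabla_MF(M,p,z,X_0)$. To a function $\varphi$ of $Y=(y,s)$ associate the function
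$$\varphi^\sharp(X)=P_k(X)+r^{2+\alpha}\varphi(Y),\qquad X=(x_0+ry,\ t_0+r^2s).$$

Suppose that $\varphi$ is smooth near $Y\in Q_1$ and $|J\varphi(Y)|\le R$. By (12),
$$D^2\varphi^\sharp(X)=M+r^\alpha D^2\varphi(Y),\qquad|D\varphi^\sharp(X)-p|+|\varphi^\sharp(X)-z|+d(X,X_0)\le C_1r .$$
In particular, (9) gives $|J\varphi^\sharp(X)|\le2\delta_1<\delta$.

Use (A2) to replace the last three arguments of $F$ by $(p,z,X_0)$, and then use (A3). Since $\partial_tP_k=F(M,p,z,X_0)$, we obtain
$$\Big|\big(\varphi^\sharp_t-F[\varphi^\sharp]\big)(X)-r^\alpha L_A\varphi(Y)\Big|\le KC_1r+r^\alpha R\,\omega(Rr^\alpha)\le\varepsilon r^\alpha. \tag{13}$$

Define $w$ on $\overline Q_1$ by $w^\sharp=u$. Then $|w|\le1$ by (10). If $\varphi$ touches $w$ at $Y$, then $\varphi^\sharp$ touches $u$ at $X$ from the same side. So (13) shows that $w$ is an $(\varepsilon,R)$-solution for $L_A$.

Let $q$ be the polynomial given by Lemma 4. By (13) with $\varphi=q$ and $Y=0$, the number $b=(q^\sharp_t-F[q^\sharp])(X_0)$ satisfies $|b|\le\varepsilon r^\alpha$. Define
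$$P_{k+1}=q^\sharp-b\,(t-t_0).$$
This polynomial has the same jet at $X_0$ as $q^\sharp$. Hence (11) holds, and $\partial_tP_{k+1}=F[P_{k+1}](X_0)$. Finally, in $Q_{\sigma r}(X_0)$,
$$|u-P_{k+1}|\le\tfrac12(\sigma r)^{2+\alpha}+\varepsilon r^\alpha(\sigma r)^2\le(\sigma r)^{2+\alpha}.$$
This completes the induction.

### Conclusion

By scaling and the equivalence of norms in finite dimensions, every parabolic polynomial $E$ satisfies
$$|E(Y)|+r|DE(Y)|+r^2\big(\|D^2E\|+|E_t|\big)\le C(n)\sup_{Q_r(Y)}|E|. \tag{14}$$

By (10), $|P_{j+1}-P_j|\le2r_j^{2+\alpha}$ in $Q_{r_{j+1}}(X_0)$. So (14) gives $|P_{j+1}-P_j|\le Cr_k^2r_j^\alpha$ in $Q_{r_k}(X_0)$ for all $j\ge k$. Summing over $j$, we see that $P_k$ converges to a parabolic polynomial $P^{X_0}$. The limit satisfies the bounds (12), and
$$|u-P^{X_0}|\le Cr^{2+\alpha}\quad\text{in }Q_r(X_0),\qquad0<r\le r_0. \tag{15}$$
In particular $u(X_0)=P^{X_0}(X_0)$.

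Let $X,Y\in Q_{1/2}$ with $0<r=d(X,Y)\le r_0/2$, and put $E=P^X-P^Y$. If $Y$ is not later than $X$, then $Q_r(Y)\subset Q_{2r}(X)$, so (15) gives $|E|\le Cr^{2+\alpha}$ in $Q_r(Y)$. By (14),
$$|E|\le Cr^{2+\alpha},\qquad|DE|\le Cr^{1+\alpha},\qquad\|D^2E\|+|E_t|\le Cr^\alpha \tag{16}$$
at $Y$, and hence also at $X$. This conclusion is symmetric in $X$ and $Y$, so it holds whichever point is earlier.

The first bound in (16) says that $u(X)=P^Y(X)+O(d(X,Y)^{2+\alpha})$. Thus $Du(Y)=DP^Y(Y)$ and $u_t(Y)=\partial_tP^Y$, with a one-sided time derivative at $t=0$.

The second bound now says that $Du(X)=DP^Y(X)+O(d(X,Y)^{1+\alpha})$. Thus $D^2u(Y)=D^2P^Y$. It also shows that $Du$ is $\frac{1+\alpha}2$-Hölder in time, which some conventions include in the norm.

By (12),
$$\|u\|_{C^2(Q_{1/2})}\le(3+K)\delta_1=\delta .$$
The third bound in (16) is the Hölder estimate for $D^2u$ and $u_t$ when $d(X,Y)\le r_0/2$. For more distant pairs it follows from the $C^2$ bound. Hence $\|u\|_{C^{2,\alpha}(Q_{1/2})}\le C_0$, and Theorem 1 is proved. ∎
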